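\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\BP}{{\mathbb{P}}}
\newcommand{\BC}{{\mathbb{C}}}
\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gc}{\gamma}
\newcommand{\gC}{\Gamma}
\newcommand{\gS}{\Sigma}
\newcommand{\gth}{\theta}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\cM}{{\mathcal{M}}}
\newcommand{\cX}{{\mathcal{X}}}
\newcommand{\cZ}{{\mathcal{Z}}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\sm}{\smallsetminus}

\theoremstyle{plain}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{cor}[lma]{Corollary}
\theoremstyle{definition}
\newtheorem{prd}[lma]{Proposition-Definition}
\newtheorem{dfn}[lma]{Definition}
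\newtheorem{rmr}[lma]{Remark}
\newtheorem{ntt}[lma]{Notation}

\begin{document}
\title[Theta hyperplanes in genus 5 and the cube]{Reconstruction of generic
genus 5 curves from their theta hyperplanes: a proof via the cube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Lehavi showed, with the help of a certified numerical computation, that the
quadrics containing a generic canonical curve of genus $5$ can be recovered
from its theta hyperplanes by linear algebra. We give a short proof by hand.
It degenerates the curve to eight lines whose dual graph is the cube, where
the theta hyperplanes we need become cycles of the graph.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
%
\section{Introduction}
%
Aronhold and Coble knew how to write the equation of a plane quartic in terms
of suitably labelled bitangents (see \cite{Co} chapter IV and \cite{D} chapter
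6). In higher genus the role of the bitangents is played by the theta
hyperplanes, which are tangent to the canonical curve wherever they meet it.

Caporaso and Sernesi proved that these hyperplanes determine a generic curve
of any genus $g\geq3$ (see \cite{CS1}, \cite{CS2}). Explicit reconstructions
followed in genus $4$ (see \cite{L1}, \cite{CKRN}, \cite{HPS}), in genus $5$
(Lehavi \cite{L2}), and in genera $6$ and $7$ (\c{C}elik and Lehavi
\cite{CL}). The last two results were obtained with a computer. In genus $5$,
a certified floating point computation sorts the pairs among $160$ odd theta
characteristics of a curve of Wiman into Steiner systems, and finds the
dimensions of the resulting spaces of quadrics. \c{C}elik and Lehavi ask, in
\cite{CL} section 2, for a more conceptual approach, and suggest looking at
nodal curves.

Here we use nodal curves to prove the genus $5$ theorem by hand. We work over
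$\BC$. Let $C$ be a non-hyperelliptic curve of genus $5$, and let
$I_2(C)\subset\Sym^2H^0(K_C)$ be the space of quadrics containing its
canonical model. By Clifford's theorem an odd theta characteristic $\gth$ has
just one non-zero section $s_\gth$ up to scalars; its square
$l_\gth:=s_\gth^2\in H^0(K_C)$ is the equation of the {\em theta hyperplane}
of $\gth$. The {\em Steiner system} $\gS_{C,\ga}$ of a point
$\ga\in JC[2]\sm\{0\}$ consists of those $\gth$ for which $\gth$ and
$\gth+\ga$ are both odd. We put
\[
S_\ga(C):=\spn\{l_\gth\, l_{\gth+\ga}:\gth\in\gS_{C,\ga}\}
\subset\Sym^2H^0(K_C).
\]
\begin{thm}[Lehavi, \cite{L2} Theorem 1.1]\label{T:main}
  A generic curve $C$ of genus $5$ satisfies
  \[
  I_2(C)=\bigcap_{\ga\in JC[2]\sm\{0\}}S_\ga(C).
  \]
\end{thm}
\begin{cor}
  A generic canonical curve of genus $5$ is the common zero locus of the
  quadrics in $\bigcap_\ga S_\ga(C)$.
\end{cor}
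\begin{proof}
  Such a curve is not trigonal, so $I_2(C)$ cuts it out by the
  Enriques--Babbage theorem (\cite{ACGH} chapter III \S3).
\end{proof}
The proof runs as follows. In Section~\ref{S:reduction} we reduce the theorem
to two open conditions, and in Section~\ref{S:roots} we recall how square
roots of line bundles degenerate. Section~\ref{S:cube} contains the only
calculation. On the graph curve of the cube, the limit of a suitable $S_\ga$
is spanned by $13$ of the $15$ quadratic monomials in five variables. This
gives the first condition, and misses the second by one dimension. In
Section~\ref{S:final} we remove that dimension by smoothing all but two of
the nodes.

The reduction in Section~\ref{S:reduction} is essentially Lehavi's
(\cite{L1}, and \cite{L2} section 2); we prove it again, and use no result of
those papers. The construction in Section~\ref{S:roots} is that of Cornalba
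\cite{Cor} and of Caporaso, Casagrande and Cornalba \cite{CCC}. The idea of
following theta hyperplanes to a reducible curve is central to \cite{CS2},
where the limit is a union of two rational normal curves. For graph curves
see Bayer and Eisenbud \cite{BE}, and for the relation between theta
characteristics and cycles of the dual graph see e.g.\ \cite{JL}. What we add
is the calculation on the cube and the argument of Section~\ref{S:final}.
Beyond standard facts on curves and their moduli, we rely only on the
deformation invariance of the parity of a spin curve.
%
\section{Reduction to two open conditions}\label{S:reduction}
%
\begin{ntt}
  Let $X$ be a stable curve of genus $5$, with dualizing sheaf $\omega_X$.
  We write
  \[
  \mu:\Sym^2H^0(\omega_X)\to H^0(\omega_X^2)
  \]
  for multiplication; the two spaces have dimensions $15$ and $12$. For smooth
  $X$, Noether's theorem says that $\mu$ is onto exactly when $X$ is not
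  hyperelliptic, and then $\ker\mu=I_2(X)$ has dimension $3$.

  At a node $e$ with local equation $\xi\zeta=0$, a section $\phi$ of
  $\omega_X^2$ has the form $h\cdot(d\xi/\xi)^2$. We call $r_e(\phi):=h(e)$
  its {\em residue} at $e$.
\end{ntt}
\begin{dfn}
  Let $\ga$ be a line bundle of order $2$ on $X$. It is non-trivial and has
  degree $0$ on each component, so $h^0(\ga)=0$ and
  $h^0(\omega_X\otimes\ga)=4$. We define
  \[
  P_\ga(X):=\mathrm{image}\left(\Sym^2H^0(\omega_X\otimes\ga)\to
  H^0(\omega_X^2)\right),
  \]
  a space of dimension at most $10$.
\end{dfn}
We will repeatedly use two forms of semicontinuity: the rank of a map of
vector bundles is lower semicontinuous, and the dimension of the fibrewise
intersection of subbundles is upper semicontinuous.
\begin{prp}\label{P:reduction}
  Theorem~\ref{T:main} is a consequence of the following two statements about
  smooth non-hyperelliptic curves of genus $5$.
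  \begin{enumerate}
  \item[(A)] There are a curve $C$ and an $\ga\in JC[2]\sm\{0\}$ with
    $\dim S_\ga(C)\geq13$.
  \item[(B)] There are a curve $C$ and a set $T\subset JC[2]\sm\{0\}$ such
    that $\dim P_\ga(C)=10$ for every $\ga\in T$, and
    $\bigcap_{\ga\in T}P_\ga(C)=0$.
  \end{enumerate}
\end{prp}
\begin{proof}
  Let $\cM$ be the moduli space of non-hyperelliptic curves of genus $5$ with
  a symplectic level $4$ structure. It is irreducible and carries a universal
  curve (\cite{DM} section 5), and the level structure labels the points of
  order $2$. \'Etale locally on $\cM$, the spaces $S_\ga$ and $P_\ga$ are the
  fibrewise images of maps of vector bundles. Hence, for fixed labels, the
  conditions in (A) and (B) are Zariski open. The symplectic group permutes
  the non-zero labels transitively, so the open set given by (A) is non-empty
  for every label. A generic $C$ therefore satisfies both
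  $\dim S_\ga(C)\geq13$ for all $\ga\neq0$, and
  $\bigcap_{\ga\neq0}P_\ga(C)=0$.

  Now $s_\gth s_{\gth+\ga}$ is a section of $K_C+\ga$ whose square is
  $\mu(l_\gth l_{\gth+\ga})$. Thus $S_\ga(C)$ lies in $\mu^{-1}P_\ga(C)$,
  which has dimension at most $10+3$. For generic $C$ the two spaces must be
  equal, and
  \[
  \bigcap_{\ga\neq0}S_\ga(C)=\mu^{-1}\Big(\bigcap_{\ga\neq0}P_\ga(C)\Big)
  =\ker\mu=I_2(C).\qedhere
  \]
\end{proof}
%
\section{Square roots on degenerating curves}\label{S:roots}
%
From now on families are proper and analytic, over polydiscs which we shrink
about the origin whenever necessary. A {\em square root} of a line bundle $M$
is a line bundle $L$ together with an isomorphism $L^2\cong M$.
\begin{lma}\label{L:extend}
  Let $M$ be a line bundle on a family $\cZ$ of nodal curves with central
  fibre $Z$. Every square root of $M|_Z$ extends to a square root of $M$.
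\end{lma}
\begin{proof}
  By the Kummer sequence, the obstruction to the existence of a square root
  lies in $H^2(-,\BZ/2)$, and two square roots differ by a class in
  $H^1(-,\BZ/2)$. By properness, $H^i(Z,\BZ/2)$ is the direct limit of the
  groups $H^i(\cZ,\BZ/2)$ as the base shrinks. So $M$ has a square root, and
  this root can be corrected to agree with the given one on $Z$.
\end{proof}
In particular a line bundle $\ga$ of order $2$ on the central fibre extends to
the nearby fibres. It still has order $2$ there, because $h^0(\ga)=0$ is an
open condition, and we keep the name $\ga$ for it.
\begin{ntt}\label{N:blowup}
  An {\em even smoothing} of a stable curve $X$ is a family $\cX$ over a disc,
  with central fibre $X$ and smooth fibres $C_t$ for $t\neq0$, whose local
  equation at each node is $\xi\zeta=t^2$. Limits as $t\to0$ are taken in the
  vector bundles with fibres $H^0(\omega_{C_t}^k)$ and $H^0(\omega_X^k)$,
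  $k=1,2$, or in their symmetric squares.

  Given a set $N$ of nodes, let $\nu:Y\to X$ be the normalization at $N$, and
  put $D:=\nu^{-1}(N)$. Then $\nu^*\omega_X=\omega_Y(D)$. For a line bundle
  $M$ on $X$, we identify the sections of $\nu^*M(-D)$ with the sections of
  $M$ that vanish at $N$.

  Let $\widetilde\cX$ be the blow-up of $\cX$ at $N$. Its central fibre is the
  nodal curve $Y\cup E$, where $E$ is a disjoint union of smooth rational
  $(-2)$-curves, one joining the two points of $Y$ over each node in $N$.
  Write $\omega$ for the relative dualizing sheaf of $\widetilde\cX$; it is
  the pullback of that of $\cX$.
\end{ntt}
\begin{prp}\label{P:roots}
  Let $k\in\{1,2\}$. Every square root $L$ of $\nu^*\omega_X^k(-D)$ on $Y$
  extends to a square root $\cL$ of $\omega^k(-E)$ on $\widetilde\cX$. For any
  such extension, the square roots $L_t:=\cL|_{C_t}$ of $\omega_{C_t}^k$ have
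  the following properties for small $t\neq0$.
  \begin{enumerate}
  \item\label{I:limit} $h^0(L_t)\leq h^0(L)$. If equality holds, then for all
    $s,s'\in H^0(L)$ the product $ss'\in H^0(\omega_X^k)$ is the limit of
    products of two sections of $L_t$.
  \item\label{I:parity} If $k=1$, then $h^0(L_t)\equiv h^0(L)\pmod 2$.
  \end{enumerate}
\end{prp}
\begin{proof}
  The bundle $\omega^k(-E)$ restricts to $L^2$ on $Y$, and to $\cO(2)$ on each
  component of $E$. Glue $L$ to $\cO(1)$ on these components, using square
  roots of the gluing maps of $\omega^k(-E)$, and apply Lemma~\ref{L:extend}.
  This gives $\cL$.

  A section of $\cO_{\BP^1}(1)$ is determined by its values at two points, and
  these values are arbitrary. Hence $H^0(Y\cup E,\cL)=H^0(Y,L)$, and the
  inequality in (\ref{I:limit}) is semicontinuity. If equality holds, then
  $s,s'$ extend to sections of $\cL$ by Grauert's theorem. The product of the
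  extensions is a section of $\omega^k(-E)\subset\omega^k$. It descends to the
  normal surface $\cX$, and its restriction to $X$ is $ss'$.

  For (\ref{I:parity}), recall that a {\em spin curve} is a stable curve of
  genus $g$ blown up at some of its nodes, with a line bundle of degree $g-1$
  that has degree $1$ on each exceptional component, and a map from the square
  of this bundle to the dualizing sheaf that is generically non-zero on every
  other component. In a family of spin curves the parity of $h^0$ is locally
  constant (\cite{Cor} section 6; for smooth curves see \cite{M}). When $k=1$,
  the map $\cL^2\cong\omega(-E)\to\omega$ makes $(\widetilde\cX,\cL)$ such a
  family.
\end{proof}
%
\section{Steiner systems near the cube curve}\label{S:cube}
%
\begin{prd}[The cube curve]\label{PD:cube}
  Let $\gC$ be the graph of the cube. The {\em cube curve} $X$ has one copy of
  $\BP^1$ for each vertex of $\gC$ and one node for each edge. It is stable,
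  of genus $12-8+1=5$. A section of $\omega_X$ is determined by its residues,
  which form a flow on $\gC$; thus
  \[
  H^0(\omega_X)=H_1(\gC,\BC).
  \]
  This space is spanned by the boundaries of the six faces, oriented as seen
  from outside the cube, and the only relation among them is that their sum is
  $0$. We use the same letter for a face and its boundary, and write $f|g$ for
  the edge shared by adjacent faces $f,g$. Then:
  \begin{enumerate}
  \item\label{I:eval} for $q\in\Sym^2H^0(\omega_X)$, the residue
    $r_{f|g}(\mu(q))$ is obtained from $q$ by substituting $f=1$, $g=-1$, and
    $0$ for the other faces;
  \item\label{I:onto} $\mu$ is onto, and the twelve residues $r_e$ are
    coordinates on $H^0(\omega_X^2)$.
  \end{enumerate}
\end{prd}
\begin{proof}
  The edge $f|g$ occurs in $f$ and in $g$ with opposite orientations, and in
  no other face. This gives (\ref{I:eval}). It follows that $\mu(fg)$ has
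  residue $-1$ at $f|g$ and $0$ at the other nodes. Since
  $h^0(\omega_X^2)=12$, we get (\ref{I:onto}).
\end{proof}
By (\ref{I:onto}), the smooth curves near $X$ are not hyperelliptic.
\begin{ntt}\label{N:kuranishi}
  Let $B$ be the base of the Kuranishi family of $X$ (see \cite{ACG} chapter
  XI). It is a polydisc with one coordinate $t_e$ for each edge, and the
  family has equation $\xi\zeta=t_e$ near the node $e$. In this section $C_t$
  is the even smoothing given by $t_e=t^2$ for all $e$.

  Gluing trivial line bundles by signs at the nodes, we view a non-trivial
  homomorphism $\ga:H_1(\gC,\BZ)\to\{\pm1\}$ as a line bundle of order $2$ on
  $X$. A {\em cycle} is an oriented simple closed path in $\gC$, regarded as
  an element of $H^0(\omega_X)$.
\end{ntt}
\begin{lma}\label{L:cycles}
  Let $\ga$ be as above, and let $q\in\Sym^2H^0(\omega_X)$ be either
  \begin{itemize}
  \item $\gc^2$, where $\gc$ is a cycle with $\ga(\gc)=1$, or
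  \item $\gc\gc'$, where $\gc,\gc'$ are vertex-disjoint cycles with
    $\ga(\gc)=\ga(\gc')=-1$.
  \end{itemize}
  Then $q$ is a limit of elements of $S_\ga(C_t)$, and $\mu(q)\in P_\ga(X)$.
\end{lma}
\begin{proof}
  Let $N$ consist of the edges not used by the given cycle or cycles. Then $Y$
  is a disjoint union of one polygon of rational curves for each given cycle,
  and of isolated copies of $\BP^1$. The dualizing sheaf of each polygon is
  trivial, generated by the corresponding cycle. Define a square root $L$ of
  $\omega_Y=\nu^*\omega_X(-D)$ by taking $\cO$ on the polygon $\gc$, taking
  $\nu^*\ga$ on the polygon $\gc'$ if there is one, and taking $\cO(-1)$ on
  each isolated $\BP^1$.

  A line bundle of order $2$ on a polygon has no non-zero section. So $H^0(L)$
  is spanned by one section $s$, supported on $\gc$. Likewise
  $H^0(L\otimes\nu^*\ga)$ is spanned by one section $s'$, supported on $\gc$
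  in the first case and on $\gc'$ in the second. After scaling, $q$ is the
  product of the two linear forms $s^2$ and $s'^2$.

  Apply Proposition~\ref{P:roots} to an extension $\cL$ of $L$, and to the
  extension $\cL\otimes\ga$ of $L\otimes\nu^*\ga$. The theta characteristics
  $\gth:=L_t$ and $\gth+\ga$ of $C_t$ both have $h^0=1$, and suitably scaled
  $l_\gth$ and $l_{\gth+\ga}$ tend to $s^2$ and $s'^2$. This proves the first
  claim. For the second, $ss'$ is a section of $\omega_X\otimes\ga$, and
  $\mu(q)=(ss')^2$.
\end{proof}
\begin{prp}\label{P:thirteen}
  Let $a,b,c$ be the three faces at a vertex, in any order, and let $a',b',c'$
  be the faces opposite to them. Let $\ga$ take the value $-1$ on $a,a',b,c$,
  and the value $1$ on $b',c'$. Then:
  \begin{enumerate}
  \item $\dim S_\ga(C_t)\geq13$ for small $t\neq0$; in particular
    statement {\rm(A)} holds.
  \item\label{I:relation} $\dim P_\ga(X)=10$, and $r_{a|b}=r_{a'|c}$ on
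    $P_\ga(X)$.
  \end{enumerate}
\end{prp}
\begin{proof}
  The six signs multiply to $1$, so $\ga$ is well defined. We use the
  following basis of $H^0(\omega_X)$:
  \[
  x=a+b,\quad y=a+c,\quad z=b+c,\quad u=b',\quad v=c'.
  \]
  Two adjacent faces of the cube form a disc, and so do any three faces. Hence
  the twelve elements
  \[
  x,\ y,\ z,\ u,\ v,\quad u+v,\quad x+u,\ y+u,\ z+u,\quad x+v,\ y+v,\ z+v
  \]
  are cycles, and $\ga$ takes the value $1$ on each of them. Their squares
  span the same space as the twelve quadratic monomials other than $xy,xz,yz$.

  The cycles $a,a'$ are disjoint, and $\ga(a)=\ga(a')=-1$. From $2a=x+y-z$ and
  $2a'=-(x+y+z)-2u-2v$ we get
  \[
  4aa'\equiv z^2-x^2-y^2-2xy\pmod{u,v}.
  \]
  So the twelve squares and $aa'$ form a basis of the $13$-dimensional space
  \[
  S^0:=\spn\{\text{quadratic monomials other than }xz,\ yz\}.
  \]
  By Lemma~\ref{L:cycles} each of these basis vectors is a limit of elements
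  of $S_\ga(C_t)$, which proves the first claim.

  The same lemma gives $\mu(S^0)\subset P_\ga(X)$. As $\dim\ker\mu=3$, we have
  $\dim\mu(S^0)\geq10$. Hence $P_\ga(X)=\mu(S^0)$, and its dimension is $10$.
  By \ref{PD:cube}(\ref{I:eval}), the residues of $\mu(q)$ at $a|b$ and at
  $a'|c$ are the values of $q$ at
  \[
  (x,y,z,u,v)=(0,1,-1,0,0)\quad\text{and}\quad(0,1,1,0,0).
  \]
  These values agree when $q$ has no $yz$ term.
\end{proof}
\begin{cor}\label{C:equal}
  Let $T_0$ be the set of all $\ga$ that occur in
  Proposition~\ref{P:thirteen}. Then for every node $e$ of $X$,
  \[
  \ker r_e\cap\bigcap_{\ga\in T_0}P_\ga(X)=0.
  \]
\end{cor}
\begin{proof}
  Let $\phi\in\bigcap_{\ga\in T_0}P_\ga(X)$. Applying
  Proposition~\ref{P:thirteen}(\ref{I:relation}) to the triples $(a,b,c)$ and
  $(a,b',c)$ gives
  \[
  r_{a|b}(\phi)=r_{a'|c}(\phi)=r_{a|b'}(\phi)
  \]
  for every choice of $a,b,c$. The outer terms show that opposite edges of any
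  face carry the same residue, so the residue depends only on the direction of
  the edge. The first equality compares any two directions. Thus all twelve
  residues of $\phi$ are equal, and if one of them is $0$ then $\phi=0$.
\end{proof}
\begin{rmr}
  The term $\ker r_e$ cannot be dropped. The sum of the squares of the six
  faces is congruent to $x^2+y^2+z^2$ modulo $u,v$, so its image under $\mu$,
  whose residues all equal $2$, lies in $P_\ga(X)$ for every $\ga\in T_0$. We
  therefore need one more point of order $2$.
\end{rmr}
%
\section{Curves with two nodes, and proof of the main theorem}\label{S:final}
%
The extra point will come from a curve with two nodes, whose normalization has
genus $3$. The next lemma is an instance of the classical relation between
quadrics of rank at most $4$ and pairs of pencils.
\begin{lma}\label{L:genus3}
  Let $(Y,p_1,\ldots,p_4)$ be a generic $4$-pointed curve of genus $3$, put
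  $D=\sum p_i$, and let $L$ be a square root of $\omega_Y^2(D)$. Then
  $h^0(L)=4$, and $\Sym^2H^0(L)\to H^0(L^2)$ is injective.
\end{lma}
\begin{proof}
  The degree of $L$ is $6$, so $h^0(L)=4$. Write $L=K_Y+\eta$, where
  $2\eta\sim D$. The class of $D$ is a generic point of the threefold
  $\Pic^4Y$, while the doubles of effective classes form a surface. Hence
  $h^0(\eta)=0$, and by Riemann--Roch $h^0(K_Y-\eta)=0$.

  A non-zero quadric in the kernel is not a product of two linear forms, since
  $Y$ is irreducible. It thus has rank $3$ or $4$, and gives a relation
  $s_1s_2=s_3s_4$ among non-zero sections, with $s_1$ proportional to neither
  $s_3$ nor $s_4$. Let $F$ be the divisor of poles of the non-constant
  function $s_3/s_1=s_2/s_4$. Then $h^0(F)\geq2$. Both $s_1$ and $s_4$ vanish
  on $F$, so also $h^0(L-F)\geq2$. As $Y$ is not hyperelliptic, $F$ and $L-F$
  have degree at least $3$, and hence exactly $3$. By Riemann--Roch, $K_Y-F$
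  and $K_Y-L+F$ are both effective. Their sum is $K_Y-\eta$, a contradiction.
\end{proof}
\begin{prp}\label{P:B}
  Statement {\rm(B)} holds.
\end{prp}
\begin{proof}
  We work over the base $B$ of Notation~\ref{N:kuranishi}. Fix two edges
  $e,e'$, and let $B'\subset B$ be the locus $t_e=t_{e'}=0$, along which these
  two nodes persist. Shrink $B$ so that $\mu$ is onto on every fibre, and so
  that the spaces $P_\ga$, $\ga\in T_0$, form subbundles of rank $10$ in the
  bundle with fibres $H^0(\omega^2)$; this is possible by
  \ref{PD:cube}(\ref{I:onto}) and
  Proposition~\ref{P:thirteen}(\ref{I:relation}). Along $B'$ the kernels of
  $r_e$ form a subbundle as well. By Corollary~\ref{C:equal} we may shrink $B$
  further, so that
  \begin{equation}\label{E:zero}
    \ker r_e\cap\bigcap_{\ga\in T_0}P_\ga(X')=0
    \quad\text{for every fibre $X'$ over $B'$.}
  \end{equation}

  Choose a point of $B'$ at which the other ten coordinates are non-zero. The
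  fibre $X'$ has just the two nodes $e,e'$. The graph $\gC$ stays connected
  when two edges are removed, so the normalization $\nu:Y\to X'$ is a
  connected curve of genus $3$, with a divisor $D$ of four points over the
  nodes. A Kuranishi family is versal at all points near the origin, so the
  $4$-pointed curves obtained in this way fill an open subset of $\cM_{3,4}$.
  We may therefore choose $X'$ so that Lemma~\ref{L:genus3} applies to
  $(Y,D)$.

  Let $C'_t$ be the even smoothing of $X'$ in which $t_e=t_{e'}=t^2$ and the
  other coordinates stay fixed. The bundle
  $\nu^*\omega_{X'}^2(-D)=\omega_Y^2(D)$ has even degree, so it has a square
  root $L$. Apply Proposition~\ref{P:roots} to $L$, with $k=2$. We get
  $L_t=K_{C'_t}+\gb$, where $2\gb=0$ and $h^0(L_t)\leq h^0(L)=4$. It follows
  that $\gb\neq0$ and $h^0(L_t)=4$.

  By Lemma~\ref{L:genus3}, the products of sections of $L$ span a
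  $10$-dimensional space $P\subset H^0(\omega_{X'}^2)$. By
  Proposition~\ref{P:roots}(\ref{I:limit}), the spaces $P_\gb(C'_t)$ have
  dimension $10$ and converge to $P$. The elements of $P$ vanish at both nodes
  as sections of $\omega_{X'}^2$, so $P\subset\ker r_e$. Now \eqref{E:zero}
  and semicontinuity give
  \[
  P_\gb(C'_t)\cap\bigcap_{\ga\in T_0}P_\ga(C'_t)=0
  \]
  for small $t\neq0$. This is (B), with $C=C'_t$ and $T=T_0\cup\{\gb\}$.
\end{proof}
\begin{proof}[Proof of Theorem~\ref{T:main}]
  Propositions~\ref{P:thirteen} and \ref{P:B} establish the two hypotheses of
  Proposition~\ref{P:reduction}.
\end{proof}

\end{document}
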